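\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs,hyperref}

\title{Born's Rule on Arbitrary Cauchy Surfaces\\ for All Observables of a Quantum Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vE}{\boldsymbol{E}}
\newcommand{\vB}{\boldsymbol{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{informal}{Theorem 1 (informal statement)}
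\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Lienert and Tumulka derived Born's rule on curved Cauchy surfaces from the measurement postulates for equal times. Their framework excludes relativistic quantum field theories with positive energy. We prove a curved Born rule for such theories, and for all observables. Let $R$ be a connected open piece of any Cauchy surface. We show that every POVM belonging to the domain of dependence of $R$, and no other, can be measured to any accuracy by finitely many arbitrarily small, mutually spacelike detectors along $R$. Each detector makes one ideal equal-time measurement on the field. The detectors share no auxiliary systems and exchange no signals; only their classical readings are combined. Thus every observable is a limit of functions of commuting observables localized in tiny regions. This is false in ordinary quantum mechanics, and it holds for fields because of the entanglement of the vacuum. Besides the standard axioms, we assume that local algebras are hyperfinite, that the dynamics is local, that two half-balls generate a ball, and that the vacuum is maximally entangled between them. We verify these hypotheses for the free scalar, Maxwell and Dirac fields and for the interacting $P(\phi)_2$ models at weak coupling. In particular, the $|\psi_\Sigma|^2$ distribution of positive-energy electrons can be measured along $\Sigma$ to any accuracy.
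\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The Curved Born Rule in Quantum Field Theory}

Born's rule is normally stated for one instant of time in one Lorentz frame. Lienert and Tumulka \cite{LT} pointed out that this version already fixes the statistics of every experiment. A rule for detectors spread along a curved Cauchy surface $\Sigma$ therefore has to be derived, and they derived one: position detectors along $\Sigma$ register the distribution $|\psi_\Sigma|^2$. A second derivation is due to Lill and Tumulka \cite{LiT}. Both papers treat theories whose Hilbert space is a tensor product over the regions of $\Sigma$ and whose vacuum is empty in every region. For Dirac particles, this means admitting negative energies. Both papers leave open what happens in quantum field theories with positive energy.

Three things change in such a theory. First, the Hilbert space does not factorize over adjacent regions, and the vacuum is entangled across every boundary. Second, there is no local observable of particle positions \cite{HC}, so it is natural to ask about all observables. Third, one cannot simply postulate ideal measurements of extended observables, because they would transmit signals faster than light \cite{Sorkin}. Whether such observables are measurable at all has been debated since Landau and Peierls \cite{LP,AA}.

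We therefore grant the Born and collapse rules only at equal times and only in arbitrarily small regions, and ask which observables can then be measured along $\Sigma$. In ordinary quantum mechanics, independent detectors cannot even distinguish the four Bell states of two distant spins. For fields, we prove the following.

\paragraph{The curved Born rule for fields.}
{\it Let $R$ be a connected open piece of a Cauchy surface. Every observable belonging to the domain of dependence of $R$ can be measured, with the probabilities of Born's rule and to any accuracy, by independent detectors of arbitrarily small size placed along $R$.}

\subsection{The Rule as a Theorem}

To make this precise, we need a description of the field, hypotheses on it, and a model of the detectors.

\subsubsection{Local Algebras}

We work in the Heisenberg picture in Minkowski space-time $\M=\RRR^{1+d}$, $d\geq 1$. The theory assigns to each open set $O\subseteq\M$ the von Neumann algebra $\sA(O)$ of its observables, acting on a separable Hilbert space $\Hilbert$ with vacuum vector $\Omega$. We assume the standard axioms, including positive energy; they are listed in Section~\ref{sec:axioms}. We write $\sM\vee\sN$ for the von Neumann algebra generated by $\sM$ and $\sN$, and $D(S)$ for the domain of dependence of $S$.

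\subsubsection{Dynamics and Short Distances}
\label{sec:hyp}

Our four further hypotheses refer only to the horizontal surface $\Sigma_0$, where $\Sigma_t=\{x^0=t\}$. Let
\be
B_r=\{x\in\Sigma_0:|\vx|<r\},\qquad B_r^\pm=\{x\in B_r:\pm x^1>0\}.
\ee
\begin{enumerate}
\item[(TS)] {\it Local time slice property.} For every $r>0$ and every open $N\subseteq\M$ containing the closure of $B_r$, $\sA(D(B_r))\subseteq\sA(N)$.
\item[(SA)] {\it Strong additivity.} For every $r>0$, $\sA(D(B_r))=\sA(D(B_r^+))\vee\sA(D(B_r^-))$.
\item[(HF)] {\it Hyperfiniteness.} For every bounded, convex, open $S\subset\Sigma_0$, the algebra $\sA(D(S))$ is generated by an increasing sequence of finite-dimensional $*$-algebras.
\item[(VE)] {\it Vacuum entanglement.} For all $r,\varepsilon>0$ there are self-adjoint unitaries $X,Z\in\sA(D(B_r^+))$ and $X',Z'\in\sA(D(B_r^-))$ with
\be\label{VE}
\|(X-X')\Omega\|+\|(Z-Z')\Omega\|+\|(XZ+ZX)\Omega\|<\varepsilon .
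\ee
\end{enumerate}

(TS) says that the field obeys a local equation of motion. (SA) is what remains of the factorization axiom of \cite{LT}: the parts generate the whole, but need not form a tensor product. (HF) follows from the split property \cite{Haag}. (VE) holds whenever the vacuum violates the Bell--CHSH inequality maximally between touching half-balls (Proposition~\ref{prop:chsh}). In Section~\ref{sec:examples} we verify all four hypotheses in free and interacting models.

\subsubsection{Detection Process}

A detector occupies a horizontal ball of radius $\delta$ near $\Sigma$. It makes one ideal measurement, with finitely many outcomes, of an observable of the field in that ball. An \emph{array} consists of finitely many detectors whose observables are localized in mutually spacelike regions. No detector's setting depends on another's result, and no auxiliary quantum systems are present. Afterwards, the readings $a_1,\ldots,a_n$ are collected, and a fixed function $f(a_1,\ldots,a_n)$ is reported as the outcome.

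\subsubsection{Main Result}

By a POVM we mean a finite family $E=(E_x)$ of positive operators with sum $I$. It is a PVM if the $E_x$ are projections, and it lies \emph{in} an algebra if all $E_x$ do.

\begin{informal}
Assume the standard axioms, (TS), (SA), (HF) and (VE). Let $R$ be a connected open subset of a Cauchy surface, $E$ a POVM, and $\delta>0$. There is a sequence of arrays of detectors of size $\delta$ along $R$ with
\be
\lim_{k\to\infty}\mathrm{Prob}^\rho(\text{array $k$ reports }x)=\tr(\rho E_x)\quad\text{for all states $\rho$ and all $x$}
\ee
if and only if $E$ lies in $\sA(D(R))$.
\end{informal}

For $R=\Sigma$, this covers every observable of the theory, such as the total energy. The result concerns a single run of the experiment; it is not a statement about reconstructing $\rho$ from many runs.

The proof divides a piecewise flat approximation of $\Sigma$ into small cells. A geometric argument shows that the cells together contain all observables. Neighboring cells turn out to contain an unlimited supply of nearly perfect EPR pairs, whatever the state of the field. With these pairs, a joint measurement on several cells can be replaced by separate measurements, one cell at a time. Finally, the separate measurements are made projective.

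Section~\ref{sec:rem} relates the result to earlier work and describes its limits. Sections~\ref{sec:alg} and \ref{sec:examples} contain the framework and the examples, and Section~\ref{sec:det} defines the detectors. The results are stated in Section~\ref{sec:thm} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:concl} lists open questions.

\section{Remarks}
\label{sec:rem}

\begin{enumerate}
\item {\it Instantaneous measurements.} Vaidman \cite{Vaidman} showed that any observable of finitely many finite-dimensional systems can be measured without communication if the detectors have been supplied with enough EPR pairs. Beigi and K\"onig \cite{BK} simplified his scheme by means of the port-based teleportation of Ishizaka and Hiroshima \cite{IH}; see \cite{May} for a review. We use their result as Proposition~\ref{prop:BK}. Gisin and Del Santo \cite{GDS} connected these results with Sorkin's problem and proposed them as a guide for quantum field theory. Theorem~\ref{thm:main} is a field-theoretic version in which no entanglement has to be supplied.

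\item {\it Entanglement of the vacuum.} Summers and Werner proved maximal Bell violation between complementary wedges \cite{SW87}, and between touching double cones in free, dilation-invariant and some interacting theories \cite{SW88}. Condition \eqref{VE} and Proposition~\ref{prop:chsh} are modeled on their analysis. Van Luijk, Stottmeister, Werner and Wilming \cite{vL} showed that any entangled state can be extracted from a field by local operations on a wedge and its complement. For two wedge-shaped detectors, a result like ours is a fairly direct combination of these facts with \cite{BK}. We have not found it stated, and we know of no earlier result of this kind for small detectors or for curved surfaces. The isometry in Proposition~\ref{prop:epr} is borrowed from self-testing \cite{MYS}, and triangular surfaces from \cite{LiT}.

\item {\it Probe fields.} Fewster and Verch \cite{FV} model a measurement by coupling the field to a probe field, which is then measured. For the free scalar field, this allows tomography \cite{FJR}, Gaussian measurements \cite{MN} and, in a limit, every POVM; see \cite{MSN} and the summary in \cite{FM}. For interacting fields, see \cite{MSI}. In that framework the probe extends over the whole region, and arbitrary joint measurements on it are allowed. Here, only classical data are ever combined. On the other hand, the couplings of \cite{FV} are exactly causal, whereas our detectors are idealized below the scale $\delta$.

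\item {\it The conclusion fails for tensor products.} Suppose that $\Hilbert=\Hilbert_A\otimes\Hilbert_B$, as in \cite{LT}, and that one detector acts on each factor. Choose a two-dimensional subspace of each factor, and let $\Phi_1,\ldots,\Phi_4$ be the Bell states. For positive operators $T,T'$ on $\CCC^2$ we have $\langle\Phi_j|T\otimes T'|\Phi_j\rangle\leq\frac12\tr T\,\tr T'$. Summing over the outcomes shows that the detectors identify a random Bell state with probability at most $\frac12$. The vacuum entanglement that blocks the method of \cite{LT} is thus the resource that makes Theorem~\ref{thm:main} possible. Our theorem does not contain that of \cite{LT}: their detectors are prescribed position detectors, while ours depend on the observable.

\item {\it Malament's theorem.} Lienert and Tumulka expected positive energy to limit the accuracy of particle detectors. Corollary~\ref{cor:dirac} shows that the distribution $|\psi_\Sigma|^2$ can nevertheless be measured to any accuracy. What is limited is the locality of the evaluation. A nonzero positive operator with zero vacuum expectation belongs to no bounded region. So, by Theorem~\ref{thm:main}, the answer to ``is there an electron in this patch?'' cannot be obtained from the detectors in that patch alone.

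\item {\it Collapse and signaling.} We obtain Born's rule for $E$, but not the collapse rule for $E$, which would in general allow signaling \cite{Sorkin}. An array cannot transmit a signal across more than one detector. Indeed, if the outcomes are ignored, detector $i$ acts on observables by $Y\mapsto\sum_aP^{(i)}_aYP^{(i)}_a$, where the $P^{(i)}_a$ are its projections. These maps commute, and each fixes the observables spacelike to its detector. So the localization region of $Y$ grows only by the regions of those detectors that are causally connected to it.

\item {\it Limits of the result.} The convergence is uniform on trace-norm compact sets of states, but in general not on all states. For example, a nonzero local projection has infinite rank \cite{Borchers}, and so has norm distance 1 from $|\Omega\rangle\langle\Omega|$. We give no bound on the complexity or the energy cost of the detectors. Also, (SA) is a real restriction: the analogous property fails for the stress-tensor algebras of chiral conformal theories with $c>1$ \cite{BSM}.
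\end{enumerate}

\section{Definitions Used for Local Algebras}
\label{sec:alg}

\subsection{Causal Geometry}

Distances are Euclidean distances in a fixed Lorentz frame, and $\pi(x^0,\vx)=\vx$. A Cauchy surface $\Sigma$ meets every inextendible causal curve exactly once. It is the graph of a 1-Lipschitz function $\tau:\RRR^d\to\RRR$. Let $J^\pm$ denote the causal future and past, and $J=J^+\cup J^-$. We use the standard facts \cite{Wald} that, for compact $K$, the set $J(K)$ is closed and the sets $J(K)\cap\Sigma$ and $J^\mp(K)\cap J^\pm(\Sigma)$ are compact.

The set $D(S)$ consists of the points $x$ such that every inextendible causal curve through $x$ meets $S$. Thus $S'\subseteq D(S)$ implies $D(S')\subseteq D(S)$. If $S$ is a relatively open subset of a Cauchy surface $\Sigma$, then
\be
D(S)=\{x\in\M:J(x)\cap\Sigma\subseteq S\},
\ee
and this set is open. Disjoint subsets of $\Sigma$ have spacelike separated domains of dependence. The wedges $W^\pm=\{\pm x^1>|x^0|\}$ are spacelike to each other and to the edge $\{x^0=x^1=0\}$, and $D(B_r^\pm)=D(B_r)\cap W^\pm$.

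\begin{defn}
A \emph{triangular surface} $\Upsilon$ is the graph of a function with Lipschitz constant less than 1 that is affine on each simplex of a locally finite triangulation of $\RRR^d$. It is a Cauchy surface. Its relatively open $d$-simplices are called \emph{cells}. Two cells are \emph{adjacent} if they have a common $(d-1)$-dimensional face.
\end{defn}

\subsection{The Standard Axioms}
\label{sec:axioms}

We assume the following \cite{Haag}.
\begin{enumerate}
\item[(i)] $\sA(\bigcup_\alpha O_\alpha)=\bigvee_\alpha\sA(O_\alpha)$ for every family of open sets.
\item[(ii)] The algebras of spacelike separated regions commute.
\item[(iii)] The algebras are covariant under a continuous unitary representation of the proper orthochronous Poincar\'e group or its covering group. The energy is positive. The vector $\Omega$ is invariant, and only its multiples are translation invariant.
\item[(iv)] $\Omega$ is separating for $\sA(O)$ if $O$ is bounded: $T\in\sA(O)$ and $T\Omega=0$ imply $T=0$.
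\end{enumerate}
If $\Omega$ is cyclic for $\sA(\M)$, then (iv) follows from the Reeh--Schlieder theorem. We do not require cyclicity, so that $\Hilbert$ may contain charged states.

For bounded sequences of operators, we write $S_k\approx T_k$ if $S_k-T_k\to0$ strongly, and we often omit $k$. This relation is preserved under multiplication from the left by a bounded sequence, and from the right by a fixed operator. By (iv), a bounded sequence in $\sA(O)$, with $O$ bounded, satisfies
\be\label{RS}
T_k\Omega\to0\quad\Longrightarrow\quad T_k\approx0,
\ee
because the vectors $C\Omega$ with $C$ in the commutant of $\sA(O)$ are dense.

\subsection{Consequences of Vacuum Entanglement}

\begin{defn}
Commuting von Neumann algebras $\sM,\sN$ are \emph{linked} if there are sequences of self-adjoint unitaries $X_k,Z_k\in\sM$ and $X_k',Z_k'\in\sN$ with
\be\label{linked}
X_k\approx X_k',\qquad Z_k\approx Z_k',\qquad X_kZ_k\approx-Z_kX_k .
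\ee
\end{defn}

This property does not refer to a state, and it is inherited by larger commuting algebras.

\begin{prop}\label{prop:linked}
Assume the standard axioms and (VE).
\begin{enumerate}
\item[(a)] If $\Delta,\Delta'$ are adjacent cells of a triangular surface, then $\sA(D(\Delta))$ and $\sA(D(\Delta'))$ are linked.
\item[(b)] $\sA(O)$ is properly infinite for every nonempty open $O$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $F$ be the relatively open common face. By covariance, we may assume that $0\in F\subset\{x^0=x^1=0\}$. Then $\Delta$ and $\Delta'$ lie in hyperplanes $x^0=vx^1$ and $x^0=v'x^1$ with $|v|,|v'|<1$, each on one side of the edge. So each lies in $W^+$ or in $W^-$. If both lay in the same wedge, then for some small $s\neq0$ the points $(vs,s,0,\ldots)\in\Delta$ and $(v's,s,0,\ldots)\in\Delta'$ would be equal or timelike separated, which is impossible. So let $\Delta\subset W^+$ and $\Delta'\subset W^-$.

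The set $\Delta\cup F\cup\Delta'$ is relatively open, so its domain of dependence contains $D(B_r)$ for small $r$. For $x\in D(B_r^+)$, the set $J(x)$ misses $F$ and $\Delta'$. Hence $D(B_r^+)\subseteq D(\Delta)$, and likewise $D(B_r^-)\subseteq D(\Delta')$. Now apply (VE) with $\varepsilon=1/k$ and use \eqref{RS}.

(b) We use Borchers' theorem \cite{Borchers}: under (i)--(iii) with a cyclic vacuum, if $O_1,O_2$ are double cones and $\overline{O_1}\subset O_2$, then every nonzero projection in $\sA(O_1)$ equals $VV^*$ for an isometry $V\in\sA(O_2)$. By (iv), the algebras of bounded regions are isomorphic to their restrictions to the closure of $\sA(\M)\Omega$, so the theorem applies here. Choose $O_2\subseteq O$. By (i), (iii) and (VE), $\sA(O_1)$ contains a projection other than $0$ and $I$. Applying the theorem to it and to its complement gives two isometries in $\sA(O)$ with orthogonal ranges.
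\end{proof}

\begin{prop}\label{prop:chsh}
Assume the standard axioms. Suppose that for every $r>0$ the supremum of
\be
\langle\Omega|A_0(A_0'+A_1')+A_1(A_0'-A_1')|\Omega\rangle
\ee
over self-adjoint contractions $A_i\in\sA(D(B_r^+))$ and $A_i'\in\sA(D(B_r^-))$ equals $2\sqrt2$. Then (VE) holds.
\end{prop}

\begin{proof}
Take a maximizing sequence. A normal self-adjoint functional attains its maximum over the self-adjoint contractions at a unitary. So, replacing one operator at a time, we may take all four to be unitary. Let $C_{0}=(A_0'+A_1')/\sqrt2$ and $C_1=(A_0'-A_1')/\sqrt2$. These anticommute, and
\be
(A_0-C_0)^2+(A_1-C_1)^2=4-\sqrt2\,\bigl[A_0(A_0'+A_1')+A_1(A_0'-A_1')\bigr].
\ee
By \eqref{RS}, $A_i\approx C_i$. Hence $A_iA_j\approx A_iC_j=C_jA_i\approx C_jC_i$, which gives $A_0A_1\approx-A_1A_0$ and $C_i^2\approx I$. With $\sgn0=1$, we have $|c-\sgn c|\leq|c^2-1|$ for real $c$, so $\sgn C_i\approx C_i$. Take $X=A_0$, $Z=A_1$, $X'=\sgn C_0$ and $Z'=\sgn C_1$.
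\end{proof}

\section{Examples}
\label{sec:examples}

The standard axioms are well known for the following models. We check the four hypotheses of Section~\ref{sec:hyp}. Write $\vx=(x^1,x^\perp)$.

\subsection{Free Scalar and Maxwell Fields}

Consider the scalar field of mass $m>0$ in any dimension, or the Maxwell field for $d=3$. Let $\sA(O)$ be generated by the exponentials of the field, respectively the field strength, smeared with real test functions supported in $O$. For open $S\subseteq\Sigma_0$, the algebra $\sA(D(S))$ is generated by the exponentials of the time-zero fields $\phi,\dot\phi$, respectively $\vE,\vB$, with test functions in $C_c^\infty(S)$. Each such exponential belongs to every space-time neighborhood of the support of its test function. This gives (TS).

Up to phases, the exponentials generate an abelian group. Averaging over it with an invariant mean gives a projection of norm one onto the commutant of $\sA(D(S))$. So this algebra is injective, which for a separable predual is equivalent to being hyperfinite \cite[Ch.~XVI]{Takesaki}. This gives (HF).

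For the other two hypotheses, we use the Sobolev bounds
\be\label{sob}
\|\phi(f)\Omega\|\leq C\|f\|_{H^{-1/2}},\qquad
\|\dot\phi(f)\Omega\|,\ \|\vE(f)\Omega\|,\ \|\vB(f)\Omega\|\leq C\|f\|_{H^{1/2}} .
\ee
The exponentials are strongly continuous in these norms. Call a real $a\in C_c^\infty(\RRR)$ a \emph{cutoff} if it equals 1 near 0. As $s\to0$, the cutoffs $a(\cdot/s)$ stay bounded in $H^{1/2}(\RRR)$ and tend to 0 in $L^2$, hence weakly in $H^{1/2}$. By Mazur's lemma, suitable convex combinations tend to 0 in norm. So there are cutoffs with arbitrarily small support and $H^{1/2}$ norm.

\paragraph{Proof of (SA).} For $f\in C_c^\infty(B_r)$, the function $(1-a(x^1))f$ is a sum of test functions in $B_r^+$ and $B_r^-$. It tends to $f$ in $H^{1/2}$ along such cutoffs, since $\|a(x^1)f\|_{H^{1/2}}\leq C_f\|a\|_{H^{1/2}}$.

\paragraph{Proof of (VE).} Choose cutoffs $a_1,\ldots,a_4$ supported in $(-r/2,r/2)$, of $H^{1/2}$ norm less than $\varepsilon$, such that $a_j=1$ near the support of $a_{j+1}$. The functions $u=a_1-a_3$ and $v=a_2-a_4$ vanish near 0. Let $u_\pm,v_\pm$ be their parts in $\pm x^1>0$. Since $u=1$ on the support of $a_2'$ and $u=0$ on that of $a_4'$, we have $\int u_\pm v_\pm'=\mp1$. Fix a real test function $\chi(x^\perp)$ supported in $|x^\perp|<r/2$ with $\|\chi\|_2=1$; for $d=1$, omit it. For the two fields, respectively, put
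\be
q_\pm=\phi(v_\pm'\chi),\quad p_\pm=\dot\phi(u_\pm\chi),\qquad\text{or}\qquad
q_\pm=\vB(v_\pm\chi\,\boldsymbol e_3),\quad p_\pm=\vE(u_\pm\chi\,\boldsymbol e_2).
\ee
In both cases $(q_+,p_+)$ and $(q_-,p_-)$ are commuting Weyl pairs, each with commutator $i$ or $-i$. By \eqref{sob}, the vectors $(q_++q_-)\Omega$ and $(p_++p_-)\Omega$ have norm $O(\varepsilon)$. By the uncertainty relation, the Gaussian variables $q_+$ and $p_+$ then have variance at least 1 for small $\varepsilon$.

As in \cite{GKP}, we obtain spins from the square wave $w(y)=\sgn\cos(\sqrt\pi\,y)$. Put
\be
Z=w(q_+),\quad X=w(p_+),\quad Z'=w(-q_-),\quad X'=w(-p_-).
\ee
The operator $e^{i\sqrt\pi p_+}$ shifts $q_+$ by $\pm\sqrt\pi$ and thus anticommutes with $Z$. Hence $XZ=-ZX$. The values of $Z$ and $Z'$ differ only if $|q_++q_-|>\sqrt\varepsilon$ or if $q_+$ lies within $\sqrt\varepsilon$ of a jump of $w$. Both events have vacuum probability $O(\sqrt\varepsilon)$. The same holds for $X$ and $X'$, which proves (VE).

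\subsection{The Interacting $P(\phi)_2$ Models}

At weak coupling, the $P(\phi)_2$ models satisfy the standard axioms and are locally Fock \cite{GJ,GJS,GJbook}. The latter means the following. For a bounded interval $S\subset\Sigma_0$, the algebra $\sA(D(S))$ is generated by the exponentials of the time-zero fields in $S$, and there is an isomorphism onto the corresponding algebra of the free field that maps each exponential to its free counterpart.

Hence (SA) and (HF) carry over from the free field. (TS) follows by decomposing test functions into pieces with small supports. For the free field, (VE) and \eqref{RS} give sequences with \eqref{linked}. Isomorphisms of von Neumann algebras preserve strong convergence of bounded sequences, so (VE) carries over as well.

\subsection{The Dirac Field}
\label{sec:dirac}

Let $H$ be the free Dirac Hamiltonian on $L^2(\RRR^3,\CCC^4)$, let $\sigma=\sgn H$, and let $\Pi_\pm=(1\pm\sigma)/2$. The time-zero field $\Psi(f)$ is antilinear in $f$, satisfies the canonical anticommutation relations (CAR), and acts irreducibly on the Fock space of electrons and positrons. The vacuum satisfies $\|\Psi(f)\Omega\|=\|\Pi_-f\|$ and $\|\Psi^*(f)\Omega\|=\|\Pi_+f\|$.

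We admit only observables that conserve the charge $Q$. Let $\sA(O)$ be generated by the operators $\Psi^*(f)\Psi(g)$, where $f$ and $g$ are the initial data generated by test spinors supported in one connected component of $O$. For unit vectors $h$,
\be
\bigl[\Psi^*(f)\Psi(h),\Psi^*(h)\Psi(g)\bigr]=\Psi^*(f)\Psi(g)-\langle g|f\rangle\,\Psi^*(h)\Psi(h).
\ee
Applying this along chains of overlapping balls verifies axiom (i). For connected open $S\subseteq\Sigma_0$, the algebra $\sA(D(S))$ is generated by the $\Psi^*(f)\Psi(g)$ with $f,g\in L^2(S)$. (TS) follows as for the scalar field, and (HF) by exhausting $L^2(S)$ with finite-dimensional subspaces. Averaging over the group $e^{i\theta Q}$ shows that $\sA(\M)$ is the commutant of $Q$.

We first construct correlated modes. Fix $N$ orthonormal test functions $\chi_j(x^\perp)$ supported in $|x^\perp|<r/2$, a unit spinor $\xi$ with $\alpha^1\xi=\xi$, and $0\leq u\in C_c^\infty(0,\infty)$ with $\|u\|_2=1$. For small $s$, put
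\be
h_j^\pm=s^{-1/2}u(\pm x^1/s)\,\chi_j(x^\perp)\,\xi\ \in\ L^2(B_r^\pm).
\ee
The symbol of $\sigma$ at momentum $(\kappa/s,k^\perp)$ tends to $\alpha^1\sgn\kappa$ as $s\to0$. The multiplier $\sgn\kappa$ has kernel $i/(\pi(x-y))$. By dominated convergence,
\be
\lim_{s\to0}\bigl|\langle h_j^-|\sigma h_j^+\rangle\bigr|=\frac1\pi\int_0^\infty\!\!\!\int_0^\infty\frac{u(x)u(y)}{x+y}\,dx\,dy .
\ee
The supremum of the right-hand side over $u$ is 1, because the constant $\pi$ in Hilbert's inequality is sharp \cite[Ch.~IX]{HLP}. Choosing a diagonal sequence and adjusting phases, we obtain $h_j^\pm\to0$ weakly and $\|\sigma h_j^+-h_j^-\|\to0$. With $a_j=\Psi(h_j^+)$ and $b_j=\Psi(h_j^-)$, this gives
\be\label{ab}
(a_j+b_j)\Omega\to0,\qquad(a_j^*-b_j^*)\Omega\to0,\qquad\langle\Omega|a_jb_j^*|\Omega\rangle\to\tfrac12 .
\ee

\paragraph{Proof of (SA).} The commutators of $a_1b_1^*$ with any $\Psi(f)$ or $\Psi^*(f)$ tend to 0 in norm. By irreducibility and \eqref{ab}, $a_1b_1^*\to\frac12$ weakly. For $f^\pm\in L^2(B_r^\pm)$, the operator $\Psi^*(f^+)\Psi(f^-)$ is therefore the weak limit of $2\,[\Psi^*(f^+)a_1]\,[b_1^*\Psi(f^-)]$. The two brackets belong to the two half-balls.

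\paragraph{Proof of (VE).} The operators $\tilde b_j=-b_j(-1)^Q$ satisfy the CAR and commute with all $a_i,a_i^*$. By \eqref{ab}, $(a_j-\tilde b_j)\Omega\to0$ and $(a_j^*-\tilde b_j^*)\Omega\to0$. Let $\theta$ be the linear, adjoint-preserving anti-isomorphism with $\theta(a_j)=\tilde b_j$, defined on the matrix algebra $M_{2^N}$ generated by the $a_j$. Induction on the degree gives $(T-\theta(T))\Omega\to0$ for every fixed polynomial $T$ in the $a_j,a_j^*$. It follows that $\langle\Omega|TT'-T'T|\Omega\rangle\to0$ for any two such polynomials. So the vacuum state on $M_{2^N}$ tends to the normalized trace.

The charge-conserving part of $M_{2^N}$ is a direct sum of $N+1$ matrix algebras. It lies in $\sA(D(B_r^+))$, and $\theta$ maps it into $\sA(D(B_r^-))$. In each summand, let $X,Z$ be anticommuting self-adjoint unitaries on a subspace of codimension at most 1, and the identity on its complement. Put $X'=\theta(X)$ and $Z'=\theta(Z)$. Then the first two terms in \eqref{VE} tend to 0, and
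\be
\limsup\|(XZ+ZX)\Omega\|^2\leq4(N+1)2^{-N}.
\ee
Taking $N$ large proves (VE).

\section{Definitions Used for Detection Probabilities}
\label{sec:det}

We use only the following postulates, and only for balls of radius $\delta$.

\begin{defn}[postulates for equal times]
Let $B\subset\Sigma_t$ be a ball and $(P_a)$ a PVM in $\sA(D(B))$. If it is measured at time $t$ in the state $\rho$, then the outcome $a$ has probability $\tr(\rho P_a)$, and the state collapses to $P_a\rho P_a/\tr(\rho P_a)$.
\end{defn}

\begin{defn}[array]
Let $R$ be a relatively open subset of a Cauchy surface. A \emph{$\delta$-array} $\sD$ along $R$ consists of
\begin{enumerate}
\item finitely many horizontal balls $B^{(1)},\ldots,B^{(n)}$ of radius $\delta$, with centers within distance $\delta$ of $R$;
\item open sets $O_i\subseteq D(B^{(i)})$ whose closures lie in $D(R)$ and are mutually spacelike;
\item a PVM $P^{(i)}$ in each $\sA(O_i)$;
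\item a function $f$ of the outcomes $a=(a_1,\ldots,a_n)$.
\end{enumerate}
\end{defn}

Each $P^{(i)}$ is measured at the time of its ball. Number the detectors in temporal order. By the postulates, $a$ has probability
\be
\tr\bigl(P^{(n)}_{a_n}\cdots P^{(1)}_{a_1}\,\rho\,P^{(1)}_{a_1}\cdots P^{(n)}_{a_n}\bigr).
\ee
The projections commute by axiom (ii). So the array reports $x$ with probability $\tr(\rho E^\sD_x)$, where
\be\label{ED}
E^\sD_x=\sum_{a:\,f(a)=x}P^{(1)}_{a_1}\cdots P^{(n)}_{a_n}.
\ee

\begin{defn}
Let $\sM_1,\ldots,\sM_n$ be commuting von Neumann algebras. A POVM is \emph{separately measurable} over them if it has the form \eqref{ED} with arbitrary POVMs in $\sM_i$ in place of the $P^{(i)}$.
\end{defn}

Limits of POVMs are weak operator limits of their elements, with a fixed outcome set. This is the same as convergence of the probabilities in every state. Since $\Hilbert$ is separable, this topology is metrizable, so a limit of limits is again a limit of a sequence.

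\section{Statement of the Main Results}
\label{sec:thm}

\begin{thm}\label{thm:main}
Assume the standard axioms, (TS), (SA), (HF) and (VE). Let $\Sigma$ be any Cauchy surface, $R\subseteq\Sigma$ nonempty, connected and relatively open, and $\delta>0$. For a POVM $E$ on $\Hilbert$, the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ lies in $\sA(D(R))$.
\item[(b)] There are $\delta$-arrays $\sD_k$ along $R$ such that, for all density matrices $\rho$ and all $x$,
\be
\lim_{k\to\infty}\tr(\rho E^{\sD_k}_x)=\tr(\rho E_x).
\ee
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:obs}
Under the same hypotheses, the following hold.
\begin{enumerate}
\item[(a)] Let $R_1,\ldots,R_r\subseteq\Sigma$ be disjoint, connected and relatively open, and let $E^{(\ell)}$ be a POVM in $\sA(D(R_\ell))$. Then the joint POVM $(E^{(1)}_{x_1}\cdots E^{(r)}_{x_r})$ is a limit of POVMs of $\delta$-arrays in which each $x_\ell$ is computed from the detectors along $R_\ell$ alone.
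\item[(b)] Every self-adjoint operator $T$ affiliated with $\sA(D(R))$ is a strong resolvent limit of operators $f(T_1,\ldots,T_n)$. Here $f$ is real, and the $T_i$ are self-adjoint operators with finite spectrum in the algebras $\sA(O_i)$ of a $\delta$-array along $R$.
\end{enumerate}
\end{cor}

For the next statement, let $\psi_\Sigma$ and the configuration PVM $P_\Sigma$ be those of free Dirac particles in \cite[Sec.~4.1]{LT}. Given disjoint patches of $\Sigma$ and $L\in\{0,1\}^r$, let $M(L)$ be the set of configurations that have a point in the $\ell$-th patch exactly when $L_\ell=1$.

\begin{cor}\label{cor:dirac}
For the quantized Dirac field and every $\delta>0$, there are $\delta$-arrays $\sD_k$ along $\Sigma$ such that, for every normalized state $\psi$ of any number of positive-energy electrons and every $L$,
\be
\lim_{k\to\infty}\langle\psi|E_L^{\sD_k}|\psi\rangle=\int_{M(L)}dq\,|\psi_\Sigma(q)|^2 .
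\ee
\end{cor}

The part of the proof that does not involve space-time is a theorem about operator algebras.

\begin{thm}\label{thm:alg}
Let $\sM_1,\ldots,\sM_n$ be commuting hyperfinite von Neumann algebras on a separable Hilbert space. Suppose that each $\sM_j$ with $j\geq2$ is linked with some $\sM_i$, $i<j$. Then every POVM in $\sM_1\vee\cdots\vee\sM_n$ is a limit of POVMs that are separately measurable over $\sM_1,\ldots,\sM_n$.
\end{thm}

\section{Proofs}
\label{sec:proofs}

We collect two approximation results in Section~\ref{sec:approx} and prove Theorem~\ref{thm:alg} in Section~\ref{sec:proofalg}. Section~\ref{sec:geom} contains the geometry. The pieces are assembled in Section~\ref{sec:proofmain}.

\subsection{Approximation of POVMs}
\label{sec:approx}

\begin{prop}\label{prop:approx}
Let $E=(E_1,\ldots,E_m)$ be a POVM in a von Neumann algebra $\sM$.
\begin{enumerate}
\item[(a)] If $\sM$ is generated by an increasing sequence of von Neumann algebras $\sC_k$, then $E$ is a limit of POVMs each lying in some $\sC_k$.
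\item[(b)] If $\sM$ is properly infinite, then $E$ is a limit of PVMs in $\sM$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The column with entries $E_x^{1/2}$ is a contraction. By Kaplansky's density theorem for $m\times m$ matrices over $\sM$, it is a strong limit of contractive columns $(V_x)$ with entries in $\bigcup_k\sC_k$. The operators $V_x^*V_x$ tend weakly to $E_x$. Add the positive operator $I-\sum_xV_x^*V_x$, which tends weakly to 0, to one of them.

(b) Choose isometries $S_x\in\sM$ with $\sum_xS_xS_x^*=I$, and put $P_x=S_xS_x^*$. Then $V=\sum_xS_xE_x^{1/2}$ is an isometry with $V^*P_xV=E_x$. Choose projections $e_k\uparrow I$ in $\sM$ with $I-e_k$ equivalent to $I$ in the sense of Murray and von Neumann. The projection $I-Ve_kV^*$ dominates $V(I-e_k)V^*$, so it too is equivalent to $I$. Hence $Ve_k$ extends to a unitary $U_k\in\sM$. Then $U_k\to V$ strongly, and the PVMs $(U_k^*P_xU_k)$ tend to $E$.
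\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}
\label{sec:proofalg}

\subsubsection{EPR Pairs from Linked Algebras}

Let $\Phi_q=2^{-q/2}\sum_i|i\rangle\otimes|i\rangle\in\CCC^{2^q}\otimes\CCC^{2^q}$ be the state of $q$ EPR pairs. Let $\sM,\sN$ commute. For $A\in\sM\otimes M_{2^q}$ and $A'\in\sN\otimes M_{2^q}$ with matrix entries $A^{ij}$ and $A'^{ij}$, the partial expectation of their product in $\Phi_q$ is
\be
[A,A']_q:=2^{-q}\sum_{i,j}A^{ij}A'^{ij}.
\ee
The next proposition says that linked algebras can do without the auxiliary pairs.

\begin{prop}\label{prop:epr}
Let $\sM,\sN$ be linked, and let $(A_a)$ and $(A_b')$ be POVMs in $\sM\otimes M_{2^q}$ and $\sN\otimes M_{2^q}$. Then there are POVMs $(A_{k,a})$ in $\sM$ and $(A'_{k,b})$ in $\sN$ such that $A_{k,a}A'_{k,b}\to[A_a,A_b']_q$ weakly for all $a,b$.
\end{prop}

\begin{proof}
First let $q=1$. Take sequences as in \eqref{linked}, and omit $k$. For $j=0,1$, put
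\be
P_j=\tfrac12\bigl(I+(-1)^jZ\bigr),\qquad v_j=X^jP_j,
\ee
and define $P_j',v_j'$ in the same way from $X',Z'$. Since $v_0^*v_0+v_1^*v_1=I$, the operators
\be
A_{k,a}=\sum_{i,j}v_i^*A_a^{ij}v_j,\qquad A'_{k,b}=\sum_{m,n}v_m'^*A_b'^{mn}v_n'
\ee
form POVMs in $\sM$ and $\sN$. As the two algebras commute,
\be\label{product}
A_{k,a}A'_{k,b}=\sum_{i,j,m,n}(v_iv_m')^*\,A_a^{ij}A_b'^{mn}\,(v_jv_n').
\ee
We compute the limit in three steps.

First, $v_jv_n'=X^jX'^nP_jP_n'\approx\delta_{jn}X^jX'^jP_j$. For $j=1$ we have
\be
XX'P_1=XP_1X'\approx XP_1X\approx XXP_0=P_0 .
\ee
Hence $v_jv_n'\approx\delta_{jn}P_0$ for all $j,n$.

Second, let $T\in\sM$ and $T'\in\sN$ be fixed. Then $TP_0\approx TP_0'=P_0'T\approx P_0T$, and so
\be
P_0TT'P_0=P_0TP_0T'\approx P_0TT'.
\ee

Third, $XZX\approx-Z$ and $X'ZX'=Z$. Since $X\approx X'$, the difference $XZX-X'ZX'$ tends weakly to 0. So $Z\to0$ and $P_0\to\frac12$ weakly.

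Together, these show that each term of \eqref{product} tends weakly to $\frac12\delta_{im}\delta_{jn}A_a^{ij}A_b'^{mn}$. This is the claim for $q=1$.

For $q>1$, the algebras $\sM\otimes M_{2^{q-1}}\otimes I$ and $\sN\otimes I\otimes M_{2^{q-1}}$ are linked. Apply the case $q=1$ to them, and take the partial expectation in $\Phi_{q-1}$, which is weakly continuous. This exhibits $([A_a,A_b']_q)$ as a limit of POVMs of the same form with $q-1$ pairs. Induction completes the proof.
\end{proof}

\subsubsection{Two Detectors}

The finite-dimensional input is the following result of Beigi and K\"onig \cite{BK}, which sharpens that of Vaidman \cite{Vaidman}.

\begin{prop}\label{prop:BK}
Let $m$ be a power of 2, $\hat E$ a POVM in $M_m\otimes M_m$, and $\varepsilon>0$. There are $q$, POVMs $(\hat A_a)$ and $(\hat A_b')$ in $M_m\otimes M_{2^q}$, and a function $f$ such that
\be
\Bigl\|\hat E_x-\sum_{f(a,b)=x}[\hat A_a,\hat A_b']_q\Bigr\|\leq\varepsilon\quad\text{for all }x.
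\ee
Here $\hat A_a$ acts on the first and $\hat A'_b$ on the second factor $M_m$.
\end{prop}

We recall their protocol. In port-based teleportation of an $m^2$-level system, the parties share $N$ maximally entangled pairs. The sender makes a measurement with outcome $j\in\{1,\ldots,N\}$, and the receiver's half of pair $j$ then holds the input, up to an error of at most $4m^4/\sqrt N$ in diamond norm \cite{IH,BK}. Now let the second party make the measurement of ordinary teleportation. The first party then holds both systems, up to a Pauli operator known to the second party, and makes the measurement of port-based teleportation on them. The second party undoes the Pauli operator on each of the $N$ halves and measures $\hat E$ on each. The function $f$ selects the $j$-th result. Neither party uses the other's outcomes.

\begin{prop}\label{prop:two}
Theorem~\ref{thm:alg} holds for $n=2$.
\end{prop}

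\begin{proof}
Call the algebras $\sM$ and $\sN$. By hyperfiniteness and Proposition~\ref{prop:approx}(a), it suffices to treat a POVM $E$ in $\sF\vee\sF'$, where $\sF\subseteq\sM$ and $\sF'\subseteq\sN$ are finite-dimensional. Multiplication is a surjective $*$-homomorphism $\mu:\sF\otimes\sF'\to\sF\vee\sF'$, and it identifies $\sF\vee\sF'$ with a direct summand of $\sF\otimes\sF'$. So $E=\mu(\tilde E)$ for a POVM $\tilde E$ in $\sF\otimes\sF'$.

For a large power of two $m$, there are unital completely positive maps $\iota:\sF\to M_m$ and $\alpha:M_m\to\sF$ with $\alpha\circ\iota=\mathrm{id}$. To construct them, embed $\sF$ unitally in a matrix algebra $M_{m_0}$ with $m_0\leq m$, and choose a state $\omega$ on $\sF$. Put $\iota(T)=T\oplus\omega(T)I$, and let $\alpha$ be the compression to $M_{m_0}$ followed by a conditional expectation onto $\sF$. Choose $\iota',\alpha'$ likewise for $\sF'$.

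Apply Proposition~\ref{prop:BK} to $\hat E=(\iota\otimes\iota')(\tilde E)$. The map $\mu\circ(\alpha\otimes\alpha')$ is a contraction that takes $\hat E$ to $E$. Therefore the POVMs $A_a=(\alpha\otimes\mathrm{id})(\hat A_a)$ in $\sM\otimes M_{2^q}$ and $A_b'=(\alpha'\otimes\mathrm{id})(\hat A_b')$ in $\sN\otimes M_{2^q}$ satisfy
\be
\Bigl\|E_x-\sum_{f(a,b)=x}[A_a,A_b']_q\Bigr\|\leq\varepsilon .
\ee
By Proposition~\ref{prop:epr}, the sums form a limit of separately measurable POVMs. Let $\varepsilon\to0$.
\end{proof}

\subsubsection{Many Detectors}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We use induction on $n$; the case $n=1$ is trivial. Let $\sN=\sM_1\vee\cdots\vee\sM_{n-1}$. It is hyperfinite, because commuting finite-dimensional algebras generate a finite-dimensional algebra. It commutes with $\sM_n$ and is linked with it. By Proposition~\ref{prop:two}, every POVM in $\sN\vee\sM_n$ is a limit of POVMs
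\be\label{step}
\sum_{f(a,b)=x}A_aA_b'
\ee
with $(A_a)$ in $\sN$ and $(A_b')$ in $\sM_n$. By the induction hypothesis, $(A_a)$ is a limit of POVMs that are separately measurable over $\sM_1,\ldots,\sM_{n-1}$. Multiplication by the fixed operators $A_b'$ is weakly continuous. So \eqref{step} is a limit of POVMs that are separately measurable over $\sM_1,\ldots,\sM_n$.
\end{proof}

\subsection{From Horizontal to Curved Surfaces}
\label{sec:geom}

\subsubsection{The Cells Generate All Observables}

\begin{prop}\label{prop:generate}
Assume the standard axioms, (TS) and (SA). Let $S$ be a relatively open subset of a triangular surface $\Upsilon$. Let $\sN$ be generated by the algebras $\sA(D(\Delta))$ of the cells $\Delta$ that meet $S$. Then $\sA(D(S))\subseteq\sN$.
\end{prop}

\begin{proof}
Let $G$ be the union of all open sets $O$ with $\sA(O)\subseteq\sN$. By axiom (i), $\sA(G)\subseteq\sN$. So it suffices to show that $D(S)\subseteq G$.

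\medskip
\noindent\underline{Claim.} If $S'\subseteq\Upsilon$ is relatively open and $S'\subseteq G$, then $D(S')\subseteq G$.

\medskip
\noindent\underline{Proof of the claim.} Let $x\in D(S')$ lie in the future of $\Upsilon$; the past is treated in the same way. The set $K=J^-(x)\cap J^+(\Upsilon)$ is compact, and $K\cap\Upsilon\subseteq S'\subseteq G$. Suppose that $K\setminus G$ is nonempty, and let $y$ be a point of it with the least time coordinate. Then $y$ lies strictly above $\Upsilon$. For small $\eta>0$, the closed horizontal ball of radius $\eta$ around $(y^0-\eta,\vy)$ lies in $K$, and hence, by minimality, in $G$. Since $G$ is open, it contains the closure of a slightly larger concentric ball $B$. By (TS) and translation covariance, $\sA(D(B))\subseteq\sA(G)\subseteq\sN$. So $y\in D(B)\subseteq G$, a contradiction. Thus $x\in G$.\hfill$\square$

\medskip
By the claim, it remains to show that $S\subseteq G$. Let $S_j$ be the relatively open set obtained from $S$ by removing all faces of dimension at most $j$, so that $S_{-1}=S$. The set $S_{d-1}$ is covered by the cells that meet $S$, and so lies in $G$. We show that $S_j\subseteq G$ implies $S_{j-1}\subseteq G$ for $0\leq j\leq d-1$.

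Let $p\in S$ lie in a relatively open face $F$ of dimension $j$. Choose a relatively open neighborhood $N\subseteq S$ of $p$ with $N\setminus F\subseteq S_j$. The face $F$ lies in a spacelike plane of dimension $d-1$. So we can choose Lorentz coordinates in which $p=0$ and $F\subseteq\{x^0=x^1=0\}$. By covariance, (SA) holds in these coordinates too. Choose $r$ with $D(B_r)\subseteq D(N)$. Every $x\in D(B_r^\pm)$ is spacelike to $F$, so
\be
J(x)\cap\Upsilon\subseteq N\setminus F\subseteq S_j .
\ee
Hence $D(B_r^\pm)\subseteq D(S_j)$, which lies in $G$ by the claim. By (SA), $\sA(D(B_r))\subseteq\sN$, and so $p\in G$.
\end{proof}

\subsubsection{Approximation of the Cauchy Surface}

\begin{prop}\label{prop:surface}
Let $\Sigma,R,\delta$ be as in Theorem~\ref{thm:main}, and let $K\subset D(R)$ be compact and nonempty. There are a triangular surface $\Upsilon$ and a relatively open $S\subset\Upsilon$ with $K\subseteq D(S)$ such that the cells meeting $S$ have the following properties.
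\begin{enumerate}
\item[(a)] They have diameter less than $\delta/2$, and they lie in $D(R)$ and within distance $\delta$ of $R$.
\item[(b)] They can be listed as $\Delta_1,\ldots,\Delta_n$ so that each $\Delta_j$ with $j\geq2$ is adjacent to an earlier one.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma$ be the graph of $\tau$. The set $\pi(J(K)\cap\Sigma)$ is a compact subset of the connected open set $\pi(R)$, and it contains $\pi(K)$. Choose a bounded connected open set $V$ containing it, with $\overline V\subset\pi(R)$.

Mollify $(1-\eta)\tau$ on the scale $\eta$. The result has slope at most $1-\eta$ and bounded second derivatives. Its linear interpolation $\tau'$ on a sufficiently fine periodic triangulation therefore has slope at most $1-\eta/2$. By taking $\eta$ and then the mesh small, we can make $\tau'$ arbitrarily close to $\tau$ on $\overline V$. Let $\Upsilon$ be the graph of $\tau'$, and $S$ its part over $V$.

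The part of $\Sigma$ over $\overline V$ is a compact subset of $R$, and thus of the open set $D(R)$. This gives (a) for a sufficiently good approximation. The part of $\Sigma$ over $\partial V$ is compact and disjoint from the closed set $J(K)$. So we can also arrange that the part of $\Upsilon$ over $\partial V$ misses $J(K)$. For $x\in K$ in the future of $\Upsilon$,
\be
\pi(J(x)\cap\Upsilon)=\{\vy:\tau'(\vy)+|\vy-\vx|\leq x^0\}.
\ee
This set is star-shaped about $\vx\in V$ and misses $\partial V$, so it lies in $V$. The same holds for $x$ in the past of $\Upsilon$. Thus $K\subseteq D(S)$.

Finitely many cells meet $S$. Any two of them can be joined by a path in $S$ that avoids the faces of dimension at most $d-2$, because removing these faces does not disconnect $V$. So the adjacency graph of these cells is connected, which gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and the Corollaries}
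\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(b)$\Rightarrow$(a). The operators \eqref{ED} belong to $\sA(D(R))$, which is weakly closed.

(a)$\Rightarrow$(b). Exhaust $D(R)$ by an increasing sequence of open sets with compact closure in $D(R)$. By axiom (i) and Proposition~\ref{prop:approx}(a), we may assume that $E$ lies in the algebra of one of them. Let $K$ be its closure, and choose $\Upsilon$, $S$ and $\Delta_1,\ldots,\Delta_n$ by Proposition~\ref{prop:surface}. Put $\sM_i=\sA(D(\Delta_i))$.

By Proposition~\ref{prop:generate}, $E$ lies in $\sM_1\vee\cdots\vee\sM_n$. The $\sM_i$ commute by axiom (ii). They are hyperfinite by (HF), since each cell is a Poincar\'e transform of a bounded convex open subset of $\Sigma_0$. The algebras of adjacent cells are linked by Proposition~\ref{prop:linked}(a). So Theorem~\ref{thm:alg} applies, and it suffices to treat a POVM
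\be\label{last}
\sum_{a:\,f(a)=x}A^{(1)}_{a_1}\cdots A^{(n)}_{a_n}\qquad\text{with $A^{(i)}$ in $\sM_i$.}
\ee
By axiom (i) and Propositions~\ref{prop:approx} and \ref{prop:linked}(b), each $A^{(i)}$ is a limit of PVMs lying in algebras $\sA(O_i)$, where $O_i$ has compact closure in $D(\Delta_i)$. The expression \eqref{last} is weakly continuous in each factor separately. Replacing one factor at a time, we see that it is a limit of POVMs of the form \eqref{ED} with such PVMs.

It remains to check that these form $\delta$-arrays. The closures of the $O_i$ are mutually spacelike, and they lie in $D(R)$ because $\Delta_i\subseteq D(R)$. Let $B^{(i)}$ be the horizontal ball of radius $\delta$ centered at a point of $\Delta_i$. This center is within distance $\delta$ of $R$. As $\Delta_i$ has diameter less than $\delta/2$, it lies in $D(B^{(i)})$. Hence $O_i\subseteq D(\Delta_i)\subseteq D(B^{(i)})$.
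\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obs}]
(a) The sets $D(R_\ell)$ are mutually spacelike, so a union of arrays along the $R_\ell$ is again an array. Apply Theorem~\ref{thm:main} to one factor $E^{(\ell)}$ at a time.

(b) $T$ is a strong resolvent limit of functions of $T$ with finite spectrum. So we may assume that $T=\sum_xxE_x$ for a PVM $E$ in $\sA(D(R))$ with real outcomes. The $E_x^{\sD_k}$ of Theorem~\ref{thm:main} are projections converging weakly to projections, so they converge strongly. Thus $\sum_xxE_x^{\sD_k}\to T$ strongly. Labeling the outcomes of each detector by integers, we have $\sum_xxE_x^{\sD}=f(T_1,\ldots,T_n)$ with $T_i=\sum_aaP^{(i)}_a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dirac}]
The Fock space of positive-energy electrons is a subspace of the fermionic Fock space over $L^2(\RRR^3,\CCC^4)$. Let $\Lambda$ be the projection onto it, and let $U$ be the free evolution from $\Sigma_0$ to $\Sigma$. On the tensor product of the electron and positron Fock spaces, put
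\be
E_L=\Lambda\,U^*P_\Sigma(M(L))\,U\,\Lambda\otimes I .
\ee
This is a POVM, and its expectation in an electron state $\psi$ is $\int_{M(L)}dq\,|\psi_\Sigma(q)|^2$. It conserves the numbers of electrons and of positrons. So it commutes with $Q$ and lies in $\sA(\M)$. By Section~\ref{sec:dirac}, Theorem~\ref{thm:main} applies with $R=\Sigma$.
\end{proof}

\section{Conclusions and Outlook}
\label{sec:concl}

For quantum field theories satisfying our hypotheses, the equal-time postulates for arbitrarily small regions imply Born's rule for every observable along every Cauchy surface. The measurement needs no communication between the detectors and no entanglement beyond what the field already contains. Positive energy restricts where the outcome can be read off, but not how accurately it can be obtained.

Three questions remain open. The first is whether (VE) follows from the other hypotheses; we have verified it in examples, but not in general. The second is what happens without (SA), where detectors operating in a few successive layers may achieve more than mutually spacelike ones. The third is quantitative: how much energy must an array spend to measure a given observable with a given accuracy?

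\begin{thebibliography}{99}

\bibitem{AA} Y.~Aharonov and D.~Z.~Albert: Can we make sense out of the measurement process in relativistic quantum mechanics? {\it Phys.\ Rev.\ D} {\bf 24}, 359--370 (1981).

\bibitem{BK} S.~Beigi and R.~K\"onig: Simplified instantaneous non-local quantum computation with applications to position-based cryptography. {\it New J.\ Phys.} {\bf 13}, 093036 (2011). arXiv:1101.1065.

\bibitem{Borchers} H.-J.~Borchers: A remark on a theorem of B.~Misra. {\it Commun.\ Math.\ Phys.} {\bf 4}, 315--323 (1967).

\bibitem{BSM} D.~Buchholz and H.~Schulz-Mirbach: Haag duality in conformal quantum field theory. {\it Rev.\ Math.\ Phys.} {\bf 2}, 105--125 (1990).

\bibitem{FJR} C.~J.~Fewster, I.~Jubb and M.~H.~Ruep: Asymptotic measurement schemes for every observable of a quantum field theory. {\it Ann.\ Henri Poincar\'e} {\bf 24}, 1137--1184 (2023).

\bibitem{FV} C.~J.~Fewster and R.~Verch: Quantum fields and local measurements. {\it Commun.\ Math.\ Phys.} {\bf 378}, 851--889 (2020). arXiv:1810.06512.

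\bibitem{FM} M.~Fr\"ob and A.~Much: Local quantum metrology: precision limits for observers in QFT. arXiv:2611.17948.

\bibitem{GDS} N.~Gisin and F.~Del Santo: Towards a measurement theory in QFT: ``Impossible'' quantum measurements are possible but not ideal. {\it Quantum} {\bf 8}, 1267 (2024). arXiv:2311.13644.

\bibitem{GJ} J.~Glimm and A.~Jaffe: The $\lambda(\phi^4)_2$ quantum field theory without cutoffs. III. The physical vacuum. {\it Acta Math.} {\bf 125}, 203--267 (1970).

\bibitem{GJbook} J.~Glimm and A.~Jaffe: {\it Quantum Field Theory and Statistical Mechanics: Expositions.} Birkh\"auser (1985).

\bibitem{GJS} J.~Glimm, A.~Jaffe and T.~Spencer: The Wightman axioms and particle structure in the $P(\phi)_2$ quantum field model. {\it Ann.\ of Math.} {\bf 100}, 585--632 (1974).

\bibitem{GKP} D.~Gottesman, A.~Kitaev and J.~Preskill: Encoding a qubit in an oscillator. {\it Phys.\ Rev.\ A} {\bf 64}, 012310 (2001).

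\bibitem{Haag} R.~Haag: {\it Local Quantum Physics}, 2nd ed. Springer (1996).

\bibitem{HC} H.~Halvorson and R.~Clifton: No place for particles in relativistic quantum theories? {\it Philos.\ Sci.} {\bf 69}, 1--28 (2002).

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya: {\it Inequalities}, 2nd ed. Cambridge University Press (1952).

\bibitem{IH} S.~Ishizaka and T.~Hiroshima: Asymptotic teleportation scheme as a universal programmable quantum processor. {\it Phys.\ Rev.\ Lett.} {\bf 101}, 240501 (2008).

\bibitem{LP} L.~Landau and R.~Peierls: Erweiterung des Unbestimmtheitsprinzips f\"ur die relativistische Quantentheorie. {\it Z.\ Phys.} {\bf 69}, 56--69 (1931).

\bibitem{LT} M.~Lienert and R.~Tumulka: Born's rule for arbitrary Cauchy surfaces. {\it Lett.\ Math.\ Phys.} {\bf 110}, 753--804 (2020). arXiv:1706.07074.

\bibitem{LiT} S.~Lill and R.~Tumulka: Another proof of Born's rule on arbitrary Cauchy surfaces. {\it Ann.\ Henri Poincar\'e} {\bf 23}, 1489--1524 (2022). arXiv:2104.13861.

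\bibitem{vL} L.~van Luijk, A.~Stottmeister, R.~F.~Werner and H.~Wilming: Relativistic quantum fields are universal entanglement embezzlers. {\it Phys.\ Rev.\ Lett.} {\bf 133}, 261602 (2024). arXiv:2401.07292.

\bibitem{MN} J.~Mandrysch and M.~Navascu\'es: Quantum field measurements in the Fewster--Verch framework. arXiv:2411.13605.

\bibitem{MSN} J.~Mandrysch, R.~Simmons and M.~Navascu\'es: Causality and realizability of local operations in quantum field theory. arXiv:2607.12976.

\bibitem{May} A.~May: Entanglement cost in non-local quantum computation. arXiv:2605.02840.

\bibitem{MYS} M.~McKague, T.~H.~Yang and V.~Scarani: Robust self-testing of the singlet. {\it J.\ Phys.\ A} {\bf 45}, 455304 (2012).

\bibitem{MSI} {\it Measurement schemes for interacting quantum fields.} Preprint, arXiv:2612.11197.

\bibitem{Sorkin} R.~D.~Sorkin: Impossible measurements on quantum fields. arXiv:gr-qc/9302018.

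\bibitem{SW87} S.~J.~Summers and R.~Werner: Maximal violation of Bell's inequalities is generic in quantum field theory. {\it Commun.\ Math.\ Phys.} {\bf 110}, 247--259 (1987).

\bibitem{SW88} S.~J.~Summers and R.~Werner: Maximal violation of Bell's inequalities for algebras of observables in tangent spacetime regions. {\it Ann.\ Inst.\ H.~Poincar\'e Phys.\ Th\'eor.} {\bf 49}, 215--243 (1988).

\bibitem{Takesaki} M.~Takesaki: {\it Theory of Operator Algebras III.} Springer (2003).

\bibitem{Vaidman} L.~Vaidman: Instantaneous measurement of nonlocal variables. {\it Phys.\ Rev.\ Lett.} {\bf 90}, 010402 (2003).

\bibitem{Wald} R.~M.~Wald: {\it General Relativity.} University of Chicago Press (1984).

\end{thebibliography}

\end{document}
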